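# Mean field Schrödinger bridges: generic uniqueness, exact conditioning and sharp propagation of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Schrödinger's problem for $N$ Brownian particles coupled through a smooth bounded pair potential. We assume no convexity, and the horizon and the strength of the interaction are arbitrary. We prove that the mean field Schrödinger bridge is unique and nondegenerate for an open dense set of marginals, and that uniqueness can fail outside this set. For compactly supported marginals in this set, we solve two finite particle problems up to the order of fluctuations. First, the system conditioned on *exact* initial and final configurations follows the mean field bridge with Gaussian fluctuations, and its transition density obeys a Van Vleck formula. Second, the $N$-particle Schrödinger bridge between product measures is chaotic at the optimal entropic rate $k^2/N^2$, and its fluctuations solve a Gaussian Schrödinger problem. Conversely, this rate forces uniqueness and nondegeneracy.

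## 1 Introduction

Schrödinger [23] imagined an observer who records a cloud of diffusing particles at two instants and asks how the cloud travelled in between. For independent particles the answer is the Schrödinger bridge, the solution of a strictly convex entropy minimization. We consider particles in $\mathbb R^d$ that interact:
$$dX^i_t=-\frac1N\sum_{j=1}^N\nabla\Psi(X^i_t-X^j_t)\,dt+dW^i_t,\qquad 1\le i\le N,\quad t\in[0,T].\tag{1.1}$$
Starting from large deviations, Backhoff, Conforti, Gentil and Léonard [3] introduced the *mean field Schrödinger problem*
$$\mathcal V(\mu,\nu):=\inf\Big\{\frac12\mathbb E\int_0^T|\alpha_t|^2dt:\ dX_t=\big(\alpha_t-\nabla\Psi*\mathcal L(X_t)(X_t)\big)dt+dW_t,\ X_0\sim\mu,\ X_T\sim\nu\Big\},\tag{1.2}$$
understood in the weak formulation. Its optimal path laws are the *mean field Schrödinger bridges* (MFSB). The problem is not convex, and this raises three questions.

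1. *Is the MFSB unique?* This is left open in [3].
2. *Does it describe Schrödinger's experiment?* Large deviations allow conditioning on a fixed neighbourhood of $\nu$. They do not cover conditioning on the configuration that was observed.
3. *Is it the limit of standard Schrödinger bridges for (1.1)?* This question motivates Hernández and Tangpi [15]. They study the convergence of values, after relaxing the terminal constraint to a convex order inequality or assuming that $\nu$ admits a displacement convex penalty function.

We answer the three questions under the standing assumption
$$\Psi(x)=\int\cos(\theta\cdot x)\,\hat\Psi(d\theta),\qquad \int(1+|\theta|^2)\,|\hat\Psi|(d\theta)<\infty,\tag{1.3}$$
where $\hat\Psi$ is a signed measure. Every even Schwartz function and every even smooth periodic function is allowed.

In the third question, the $N$-particle bridge $\mathbb P^N$ minimizes the relative entropy with respect to (1.1) among laws with marginals $\mu^{\otimes N}$ and $\nu^{\otimes N}$ at times $0$ and $T$. We write $N\mathcal V^N(\mu,\nu)$ for the minimum and $\mathbb P^{N,k}$ for the law of $k$ paths. In [15] only the law of each $X^i_T$ is prescribed, which allows mixtures of different macroscopic final states. Prescribing the joint law gives the standard Schrödinger problem on $(\mathbb R^d)^N$.

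**Main results.** In Section 2 we write
$$\mathcal V(\mu,\nu)=\mathcal C(\mu,\nu)+\int\log\nu\,d\nu.$$
The cost $\mathcal C$, the MFSBs and $\mathbb P^N$ make sense for all $\mu,\nu\in\mathcal P_2(\mathbb R^d)$, including empirical measures.

Given a MFSB $Q$, let $\Pi_0$ and $\Pi_T$ be the conditional expectations given $X_0$ and $X_T$. We view them as operators on the space $L^2_0(Q)$ of centred functions. Let $\Pi$ be the orthogonal projection onto the tangent space $\mathcal T:=\ker\Pi_0\cap\ker\Pi_T$. The Hessian of the problem at $Q$ is $I+\Pi\mathcal K\Pi$, where $\mathcal K$ is the explicit trace class operator (2.5). We call $(\mu,\nu)$ **stable** if it has a unique MFSB and this Hessian is positive definite.

**Theorem 1.1.**

(i) *For every $d$, $T$ and $\Psi$, the stable pairs form an open dense subset of $\mathcal P_2(\mathbb R^d)^2$ for the Wasserstein distance $\mathcal W_2$. In particular, compactly supported stable pairs are dense.*

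(ii) *For $d=2$ there are $T$, a smooth $\Psi$, and bounded compactly supported densities $\mu,\nu$ for which the MFSB is not unique and $(\mathbb P^N)$ is not chaotic.*

We turn to the experiment itself. Let $p^N$ be the transition density of (1.1) over $[0,T]$. For $x,y\in(\mathbb R^d)^N$, let $\mathbb P^{x,y}$ be the law of (1.1) started at $x$ and conditioned to end at $y$ up to relabelling. It is the mixture of the bridges from $x$ to the permuted configurations $y_\sigma$, with weights proportional to $p^N(x,y_\sigma)$. Let $L:=\frac1N\sum_i\delta_{X^i}$ be the empirical measure of the paths.

**Theorem 1.2.** *Let $(\mu,\nu)$ be stable, with MFSB $Q$. Let $x=x^N$ and $y=y^N$ be any configurations in a fixed ball whose empirical measures $\mu_N,\nu_N$ converge weakly to $\mu,\nu$. For large $N$ the pair $(\mu_N,\nu_N)$ has a unique MFSB $Q_N$, we have $Q_N\to Q$ weakly, and the following hold.*

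(i) *There is $C$ such that, for all measurable path functionals $|f|\le1$ and all $t>0$,*
$$\mathbb P^{x,y}\big(|L(f)-Q_N(f)|>t\big)\le Ce^{-Nt^2/C}.$$

(ii) *Let $f=\sum_{l=1}^mf_l(X_{t_l})$ with $f_l\in C_b(\mathbb R^d)$. Under $\mathbb P^{x,y}$, the variable $\sqrt N(L-Q_N)(f)$ converges in law to a centred Gaussian of variance $\langle\Pi f,(I+\Pi\mathcal K\Pi)^{-1}\Pi f\rangle$.*

(iii) *The symmetrized transition density satisfies*
$$\frac1{N!}\sum_\sigma p^N(x,y_\sigma)=\frac{\exp\big(-N\mathcal C(\mu_N,\nu_N)-\frac T2\Delta\Psi(0)\big)}{\sqrt{\det(I-\Pi_0\Pi_T\Pi_0)\,\det(I+\Pi\mathcal K\Pi)}}\,(1+o(1)).$$

The configurations are deterministic, and no rate of convergence or separation of points is assumed. A Schrödinger bridge between exchangeable laws has symmetric potentials, so it is a mixture of the laws $\mathbb P^{x,y}$. Part (i) therefore gives propagation of chaos for the bridges between any $\mu$-chaotic and $\nu$-chaotic laws on a fixed ball.

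For product marginals we can say more. Let $\mathbb W$ be the law of the white noise $\xi$ on $L^2_0(Q)$, extended by $\xi(1)=0$. Consider the Gaussian Schrödinger problem
$$v:=\inf\Big\{\mathcal H(\mathbb G|\mathbb W)+\tfrac12\mathbb E^{\mathbb G}\langle\xi,\mathcal K\xi\rangle:\ \mathcal H(\mathbb G|\mathbb W)<\infty,\ \mathbb G=\mathbb W\text{ on }\mathcal G_0\text{ and on }\mathcal G_T\Big\},\tag{1.4}$$
where $\mathcal H$ is the relative entropy and $\mathcal G_t$ is generated by the variables $\xi(\chi(X_t))$, $\chi$ bounded.

**Theorem 1.3.** *Let $\mu,\nu$ be compactly supported. Then $(\mu,\nu)$ is stable if and only if there are a path law $Q$ and a constant $C$ such that*
$$\mathcal H(\mathbb P^{N,k}|Q^{\otimes k})\le C\frac{k^2}{N^2}\qquad\text{for all }1\le k\le N.\tag{1.5}$$
*In that case $Q$ is the MFSB, and the following hold.*

(i) *Problem (1.4) has a unique minimizer, which is a centred Gaussian law. It is the limit, in finite dimensional distributions, of $\sqrt N(L-Q)$ under $\mathbb P^N$.*

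(ii) *If $\nu$ has finite entropy, then, with $U(\rho):=\frac12\int\Psi*\rho\,d\rho$,*
$$\mathcal V^N(\mu,\nu)=\mathcal V(\mu,\nu)+\frac1N\Big(v+U(\mu)-U(\nu)+\frac T2\Delta\Psi(0)\Big)+o\Big(\frac1N\Big).$$

(iii) *If $\Pi\mathcal K\Pi\ne0$, then $\mathcal H(\mathbb P^{N,k}|Q^{\otimes k})\ge k^2/(CN^2)$ for large $N$ and all $2\le k\le N$.*

These results concern the quadratic cost and the potentials (1.3). We do not treat the unbounded forces and general costs allowed in [15].

**Related work.** For mean field control with a free terminal law, Briani and Cardaliaguet [8] and Cardaliaguet and Souganidis [10] obtain stability on a dense set from Jacobi's argument on conjugate points. The rate $1/N$ on that set is proved in [9]. Theorem 1.1(i) adapts this idea to two prescribed marginals.

The Laplace method at a nondegenerate minimizer, for mean field tilts of product measures, is due to Bolthausen [7], Ben Arous and Brunaud [4] and Ben Arous and Zeitouni [5]. The rate $k^2/N^2$ was discovered by Lacker [16, 17]. See Ren and Wang [22] for Gibbs measures, and Arnese and Lacker [2] for games and control under smoothness of the master equation. Neither of our particle systems is a mean field tilt of a product measure. The law $\mathbb P^{x,y}$ involves a random permutation, and the density of $\mathbb P^N$ contains two unknown $N$-body potentials.

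Without interaction, the determinantal approximation of permanents goes back to McCullagh [18]; see also Pal [21] and Han and Niles-Weed [13]. Harchaoui, Liu and Pal [14] obtain fluctuations for independent particles with randomly sampled endpoints. We know of no earlier version of Theorems 1.2 and 1.3 for general interacting particles.

**Organization of the paper.** Section 2 reformulates the problem and shows that, at a stable pair, a finite penalty can replace the constraints. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3. The Appendix contains two auxiliary lemmas.

**Notation.** We set $\Omega:=C([0,T];\mathbb R^d)$ and write $P_t$ for time marginals and $P(f):=\int f\,dP$. A path is identified with the triple $(X_0,X_T,X^\circ)$, where $X^\circ$ is the path minus its linear interpolation. The Brownian bridge from $x$ to $y$ has law $R^{xy}$, and $R^{\mu\nu}:=\iint R^{xy}\mu(dx)\nu(dy)$. Unless stated otherwise, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. Constants $C$ do not depend on $N$ or $k$. The *entropy inequality* is $P(f)\le\mathcal H(P|Q)+\log Q(e^f)$. We also use its dual form $\log Q(e^f)=\sup_P\{P(f)-\mathcal H(P|Q)\}$.

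## 2 Problem statement and exact penalization

Put
$$c:=\frac{|X_T-X_0|^2}{2T}+\frac d2\log(2\pi T),\qquad \mathcal E(P):=\frac12\int_0^T\!\!\int\big(|\nabla\Psi*P_t|^2-\Delta\Psi*P_t\big)\,dP_t\,dt.$$
By Girsanov's theorem and Itô's formula for $NU(L_t)$, the law of (1.1) has density
$$\exp\Big(-N\big[U(L_T)-U(L_0)+\mathcal E(L)\big]-\tfrac T2\Delta\Psi(0)\Big)\tag{2.1}$$
with respect to Wiener measure with the same initial law.

Let $\mathcal A(\mu,\nu)$ be the set of path laws with $P_0=\mu$ and $P_T=\nu$. The same computation shows that the cost of $P\in\mathcal A(\mu,\nu)$ in (1.2) is $J(P)+U(\nu)-U(\mu)+\int\log\nu\,d\nu$, where
$$J(P):=\mathcal H(P|R^{\mu\nu})+P(c)+\mathcal E(P).$$

**Definition 2.1.** Let $\mu,\nu\in\mathcal P_2(\mathbb R^d)$. A MFSB is a minimizer of $J$ on $\mathcal A(\mu,\nu)$, and $\mathcal C(\mu,\nu):=\min J+U(\nu)-U(\mu)$. The law $\mathbb P^N$ is the minimizer of
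$$J_N(\mathbb P):=\mathcal H\big(\mathbb P|(R^{\mu\nu})^{\otimes N}\big)+N\mathbb E^{\mathbb P}[L(c)+\mathcal E(L)]$$
on the set $\mathcal A_N$ of laws on $\Omega^N$ with $\mathbf X_0\sim\mu^{\otimes N}$ and $\mathbf X_T\sim\nu^{\otimes N}$.

Minimizers exist by lower semicontinuity and compactness of entropy sublevel sets. By strict convexity $\mathbb P^N$ is unique, hence exchangeable. Set $v_N:=\min J_N-N\min J$. Under $\mathcal A_N$ we have $N\mathbb EU(L_T)=(N-1)U(\nu)+\Psi(0)/2$, and similarly at time $0$. So (2.1) gives, when $\nu$ has finite entropy,
$$N(\mathcal V^N-\mathcal V)=v_N+U(\mu)-U(\nu)+\tfrac T2\Delta\Psi(0).\tag{2.2}$$

By (1.3) and the trigonometric addition formulas,
$$\mathcal E(P)=\int P(\phi_1)P(\phi_2)P(\phi_3)\,d\varsigma,\qquad \phi_l=\cos(\theta_l\cdot X_t+\vartheta_l).$$
Here $\varsigma$ is the product of $dt$ and a finite signed measure in $(\theta_l,\vartheta_l)_{l\le3}$, symmetric in $l$. The derivative of $\mathcal E$ at $Q$ is
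$$3\int Q(\phi_1)Q(\phi_2)\,\phi_3\,d\varsigma=:\int_0^TV^Q_t(X_t)\,dt.$$
The functions $V_t^Q$ are uniformly bounded and equicontinuous, and $\|V^P_t-V^Q_t\|_\infty\le C\|P_t-Q_t\|_{TV}$.

With $m:=P-Q$, the remainder in the first order expansion of $\mathcal E(P)$ at $Q$ is
$$\mathcal R_Q(P):=\int(3Q+m)(\phi_1)\,m(\phi_2)\,m(\phi_3)\,d\varsigma.\tag{2.3}$$
In terms of the seminorm given by $[m]^2:=\int m(\phi_1)^2\,d|\varsigma|$, it satisfies
$$|\mathcal R_Q(P)|\le3[P-Q]^2,\qquad|\mathcal R_Q(P)-\mathcal R_Q(P')|\le C[P-P']\big([P-Q]+[P'-Q]\big).\tag{2.4}$$
Finally, for $\eta\in L^2_0(Q)$, set
$$\mathcal K\eta:=6\int Q(\phi_1)\langle\eta,\phi_2\rangle\big(\phi_3-Q(\phi_3)\big)\,d\varsigma,\qquad\mathfrak q(\eta):=\|\eta\|^2+\langle\eta,\mathcal K\eta\rangle.\tag{2.5}$$
The operator $\mathcal K$ is self-adjoint and of trace class, and it maps $L^2_0$ into $L^\infty$. Stability means that $Q$ is unique and $\mathfrak q>0$ on $\mathcal T\setminus\{0\}$. Since $\mathcal K$ is compact, $\mathfrak q$ is then coercive on $\mathcal T$.

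**Lemma 2.2.** *Let $Q$ be a MFSB between $\mu$ and $\nu$.*

(i) *There are $\varphi\in L^1(\mu)$ and $\psi\in L^1(\nu)$ such that*
$$q:=\frac{dQ}{dR^{\mu\nu}}=\exp\Big(\varphi(X_0)+\psi(X_T)-c-\int_0^TV^Q_t(X_t)\,dt\Big).\tag{2.6}$$
*For every $Q\in\mathcal A(\mu,\nu)$ of this form, every $P\in\mathcal A(\mu,\nu)$ and every $\mathbb P\in\mathcal A_N$,*
$$P(c)+\mathcal E(P)=J(Q)-P(\log q)+\mathcal R_Q(P),\tag{2.7}$$
$$J(P)-J(Q)=\mathcal H(P|Q)+\mathcal R_Q(P),\qquad J_N(\mathbb P)-NJ(Q)=\mathcal H(\mathbb P|Q^{\otimes N})+N\mathbb E^{\mathbb P}\mathcal R_Q(L).\tag{2.8}$$

(ii) *Suppose $\mu,\nu$ are supported in a ball $D$. Then $\varphi,\psi$ can be chosen bounded and continuous on $D$, and $1/C\le q\le C$. The projection $\Pi$ is bounded on $L^\infty$, and $f-\Pi f=\alpha(X_0)+\beta(X_T)$, with $\alpha,\beta$ bounded if $f$ is. All bounds and moduli of continuity depend only on $D$, $\Psi$ and, locally uniformly, on $T$.*

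(iii) *In the setting of (ii), $\mathfrak q\ge0$ on $\mathcal T$. If $\eta\in\mathcal T$ and $\mathfrak q(\eta)=0$, then $\eta=-\Pi\mathcal K\eta$, and $\eta$ is bounded.*

*Proof.* (i) Differentiating along segments and using the convexity of $\mathcal H$, we see that $Q$ minimizes $\mathcal H(P|R^{\mu\nu})+P(c+\int V^Q)$ on $\mathcal A(\mu,\nu)$. Conditioning on the endpoints turns this into entropic transport with cost $-\log R^{xy}(e^{-c-\int V^Q})$. This cost is bounded below and $\mu\otimes\nu$-integrable. For such costs the optimal density is $e^{\varphi\oplus\psi-\mathrm{cost}}$ with integrable potentials [20, Theorem 4.2]. This is (2.6).

Now $P(\log q+c+\int V^Q)$ is constant on $\mathcal A(\mu,\nu)$. This gives (2.7) and the first identity in (2.8). The second follows in the same way, because $\mathbb E^{\mathbb P}L\in\mathcal A(\mu,\nu)$.

(ii) The bounds on $\varphi$, $\psi$ and $q$ follow from the equation
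$$e^{-\varphi(x)}=\int e^{\psi(y)}R^{xy}\big(e^{-c-\int V^Q}\big)\,\nu(dy)$$
and its counterpart for $\psi$. The law of $(X_0,X_T)$ is therefore $\varepsilon\,\mu\otimes\nu+(1-\varepsilon)\pi'$ for some $\varepsilon>0$ and some coupling $\pi'$. Hence $\Pi_0\Pi_T$ contracts both the $L^2_0$ norm and the oscillation by the factor $1-\varepsilon$. For centred $f$ we obtain $\Pi f=f-\alpha-\beta$, where
$$\alpha=\sum_{j\ge0}(\Pi_0\Pi_T)^j\Pi_0(I-\Pi_T)f,\qquad\beta=\Pi_T(f-\alpha).\tag{2.9}$$

(iii) For bounded $\eta\in\mathcal T$, (2.8) gives
$$J((1+t\eta)Q)-J(Q)=\tfrac12t^2\mathfrak q(\eta)+O(t^3).\tag{2.10}$$
Bounded elements are dense in $\mathcal T$ by (ii), so $\mathfrak q\ge0$ on $\mathcal T$. A null vector of a nonnegative form lies in its kernel. ∎

Fix continuous functions $|\chi_j|\le1$, $j\ge1$, that separate finite signed measures on $\mathbb R^d$. Define the penalty
$$g(m):=\sum_j2^{-j}\big(m(\chi_j(X_0))^2+m(\chi_j(X_T))^2\big).$$
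In [15] the weight of the penalty must tend to infinity. At a stable pair, once the linear terms are removed by (2.8), a finite weight is enough.

**Lemma 2.3.** *Let $(\mu,\nu)$ be stable, with MFSB $Q$. There are $n\ge2$ and a weak neighbourhood $\mathcal U$ of $Q$ such that*
$$(1-\tfrac1n)\mathcal H(P|Q')+\mathcal R_{Q'}(P)+n\,g(P-Q')\ge0\qquad\text{for all }Q'\in\mathcal U,\ P\in\mathcal P(\Omega).\tag{2.11}$$
*If $Q'\in\mathcal U$ is a MFSB between its own marginals, then these marginals form a stable pair.*

*Proof.* Suppose the first claim fails. Then there are $Q_n\to Q$ and $P_n$ that violate (2.11) with parameter $n$. The entropies $h_n:=\mathcal H(P_n|Q_n)$ are positive and bounded, so $(P_n)$ is tight. Any limit point $P$ satisfies $g(P-Q)=0$ and $\mathcal H(P|Q)+\mathcal R_Q(P)\le0$. By (2.8) and uniqueness, $P=Q$. Hence $\mathcal R_{Q_n}(P_n)\to0$, and so $h_n\to0$.

Put $m_n:=(P_n-Q_n)/\sqrt{h_n}$. By Pinsker's inequality these measures are bounded in total variation. For $f\in C_b(\Omega)$ and $t>0$, the entropy inequality applied to $t\sqrt{h_n}f$ gives
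$$m_n(f)\le\frac1t+\frac t2\operatorname{Var}_Q(f)+o(1).$$
Thus $\limsup|m_n(f)|\le\sqrt{2\operatorname{Var}_Q(f)}$. A diagonal argument over a countable subset of $C_b(\Omega)$ that is dense in $L^2(Q)$ yields a subsequence and $\eta\in L^2_0(Q)$ such that
$$\|\eta\|^2\le2,\qquad m_n(f)\to\langle\eta,f\rangle\quad\text{for all }f\in C_b(\Omega).$$
Divide the violated inequality by $h_n$. First, $g(m_n)\le C/n$, so $\eta\in\mathcal T$. Next, dominated convergence in (2.3) gives $1+\frac12\langle\eta,\mathcal K\eta\rangle\le0$. Hence $\eta\ne0$ and $\mathfrak q(\eta)\le0$, a contradiction.

For the second claim, (2.8) and (2.11) give $J(P)-J(Q')\ge\mathcal H(P|Q')/n$ for admissible $P$, which proves uniqueness. Now take $P=(1+t\eta)Q'$ in (2.11), with $\eta$ bounded and centred, and let $t\to0$. We get
$$\mathfrak q(\eta)+2n\,g(\eta Q')\ge\|\eta\|^2/n.$$
This extends to $L^2_0(Q')$ by continuity, and the penalty vanishes on the tangent space. ∎

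**Lemma 2.4.** *In the setting of Lemma 2.3 there is $C$ such that, for all $Q'\in\mathcal U$, all $N$ and all laws $\mathbb P$ on $\Omega^N$,*
$$-N\mathbb E^{\mathbb P}\big[\mathcal R_{Q'}(L)+2n\,g(L-Q')\big]\le(1-\tfrac1{2n})\,\mathcal H(\mathbb P|Q'^{\otimes N})+C.$$

*Proof.* Let $h$ be the entropy on the right. Let $\bar P$ be the average over $i$ of the conditional laws of $X^i$ given $X^1,\dots,X^{i-1}$. The chain rule and convexity give $N\mathbb E\mathcal H(\bar P|Q')\le h$. By Pinsker's inequality, $N\mathbb E[\bar P-Q']^2\le Ch$.

Orthogonality of martingale increments gives $N\mathbb E\,(L-\bar P)(f)^2\le\|f\|^2_\infty$. Hence $N\mathbb E[L-\bar P]^2$ and $N\mathbb Eg(L-\bar P)$ are bounded. Apply (2.11) to $\bar P$, and use (2.4) together with $g(\bar P-Q')\le2g(L-Q')+2g(L-\bar P)$. The left side of the claim is then at most $(1-\frac1n)h+C\sqrt h+C$, which suffices. ∎

## 3 Mean field Schrödinger bridges: Uniqueness and stability

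### 3.1 Preparatory lemmas

**Lemma 3.1.**

(i) *If $(\mu_j,\nu_j)\to(\mu,\nu)$ in $\mathcal W_2$, then any corresponding MFSBs $Q_j$ form a tight sequence, and their limit points are MFSBs between $\mu$ and $\nu$.*

(ii) *If $(\mathbb P^N)$ is $Q$-chaotic, then $Q$ is a MFSB.*

*Proof.* (i) We use the shadow construction of [11]. Take a MFSB $Q$ between $\mu$ and $\nu$. Keep $X^\circ$, and move $X_0$ and $X_T$ by independent kernels that come from optimal couplings of $(\mu,\mu_j)$ and $(\nu,\nu_j)$. This operation maps $R^{\mu\nu}$ to $R^{\mu_j\nu_j}$. It maps $Q$ to an element of $\mathcal A(\mu_j,\nu_j)$ that tends to $Q$ in $\mathcal W_2$. By data processing, $\limsup J(Q_j)\le J(Q)$. In particular $\mathcal H(Q_j|R^{\mu_j\nu_j})$ is bounded, which gives tightness. We conclude by lower semicontinuity.

(ii) For every $P\in\mathcal A(\mu,\nu)$, superadditivity of the entropy gives
$$\mathcal H(\mathbb P^{N,1}|R^{\mu\nu})+\mathbb P^{N,1}(c)+\mathbb E^{\mathbb P^N}\mathcal E(L)\le\frac{J_N(\mathbb P^N)}N\le\frac{J_N(P^{\otimes N})}N\le J(P)+\frac CN.\tag{3.1}$$
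Letting $N\to\infty$ gives $J(Q)\le J(P)$. ∎

**Lemma 3.2.** *Let $T'>T$, and let $Q$ be a MFSB on $[0,T']$ between compactly supported $\mu$ and $\nu$. Then $(\mu,Q_T)$ is stable for the horizon $T$.*

*Proof.* Write $V:=V^Q$, and let $p_{st}$ be the Feynman–Kac kernel of $\frac12\Delta-V$. By (2.6), $Q$ is Markov. For $0<t<T'$, the law $Q_t$ has density $f_t\hat f_t$, where
$$f_t:=\int e^{\varphi(x)}p_{0t}(x,\cdot)\,\mu(dx),\qquad\hat f_t:=\int p_{tT'}(\cdot,y)e^{\psi(y)}\,\nu(dy).$$
Since $V$ is bounded, these functions are positive and belong to $C((0,T');L^2(\mathbb R^d))$. They solve
$$\partial_tf=\tfrac12\Delta f-Vf,\qquad-\partial_t\hat f=\tfrac12\Delta\hat f-V\hat f.$$
The conditional law of $X_{T'}$ given the path on $[0,T]$ is equivalent to $\nu$. Consequently:

$(*)$ if a function of $X_{T'}$ is $Q$-a.s. equal to a function of the path on $[0,T]$, then it is constant.

**Step 1: optimality.** The restriction $\bar Q$ of $Q$ to $[0,T]$ has the form (2.6). Its terminal potential is $-\log f_T$, which grows at most quadratically. Given $P\in\mathcal A(\mu,Q_T)$ of finite cost, set $\tilde Q:=\frac{dP}{d\bar Q}\,Q$. By the Markov property, $\tilde Q$ and $Q$ agree after time $T$. Hence $\mathcal H(\tilde Q|Q)=\mathcal H(P|\bar Q)$ and $\mathcal R_Q(\tilde Q)=\mathcal R_{\bar Q}(P)$. By (2.8) on the two horizons,
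$$J(P)-J(\bar Q)=J(\tilde Q)-J(Q)\ge0.$$
So $\bar Q$ is a MFSB.

**Step 2: uniqueness.** If $P$ is also a MFSB, then so is $\tilde Q$. We mark its data with a tilde. Since $\tilde V_t=V_t$ for $t\ge T$, (2.6) and $(*)$ allow us to take $\tilde\psi=\psi$. Then $w:=\tilde{\hat f}-\hat f$ vanishes on $[T,T')$. So does $u:=\tilde f-f$, because $\tilde Q_t=Q_t$ there. Moreover
$$\partial_tu-\tfrac12\Delta u=-\tilde Vu-(\tilde V-V)f,$$
and $w$ solves the analogous backward equation. Locally uniformly in $t\in(0,T')$,
$$\|\tilde V_t-V_t\|_\infty\le C\|\tilde Q_t-Q_t\|_{TV}\le C\big(\|u_t\|+\|w_t\|\big).$$
Lemma A.1 gives $u=w=0$. So $\tilde Q$ and $Q$ have the same time marginals, and $\mathcal R_Q(\tilde Q)=0$. By (2.8), $\tilde Q=Q$.

**Step 3: nondegeneracy.** Let $\eta$ be tangent at $\bar Q$ with $\mathfrak q(\eta)\le0$, and view it as a function of the longer path. By the Markov property it is tangent at $Q$, and $(\eta Q)_t=0$ for $t\ge T$. In particular $\mathfrak q(\eta)$ is the same for both horizons. Lemma 2.2(ii) and (iii) give
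$$\eta=\alpha(X_0)+\beta(X_{T'})-\int_0^{T'}\dot V_t(X_t)\,dt,\qquad\|\dot V_t\|_\infty\le C\|(\eta Q)_t\|_{TV},$$
with $\alpha,\beta$ bounded. By $(*)$ we may take $\beta=0$. Set
$$u_t:=f_t\,\mathbb E^Q\Big[\alpha(X_0)-\int_0^t\dot V_s(X_s)ds\,\Big|\,X_t=\cdot\Big],\qquad w_t:=-\hat f_t\,\mathbb E^Q\Big[\int_t^{T'}\dot V_s(X_s)ds\,\Big|\,X_t=\cdot\Big].$$
Then $(\eta Q)_t=u_t\hat f_t+f_tw_t$. By Duhamel's formula,
$$\partial_tu=\tfrac12\Delta u-Vu-\dot Vf,\qquad-\partial_tw=\tfrac12\Delta w-Vw-\dot V\hat f.$$
On $[T,T')$ we have $w=0$, and hence $u=0$. Lemma A.1 shows that $(\eta Q)_t=0$ for all $t$. Thus $\mathcal K\eta=0$, and $\eta=0$. ∎

### 3.2 Proof of Theorem 1.1

(i) Openness follows from Lemmas 3.1(i) and 2.3. For density, it suffices to approximate a compactly supported pair $(\mu,\nu)$. Let $T'\downarrow T$ in Lemma 3.2. Since $Q\le CR^{\mu\nu}$ uniformly in $T'$,
$$\mathcal W_2^2(Q_T,\nu)\le\mathbb E^Q|X_{T'}-X_T|^2\to0.$$

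(ii) The example is a dumbbell that must make a quarter turn, in one direction or the other. Choose a smooth radial $\Psi_1\ge0$ on $\mathbb R^2$, equal to $1$ outside a ball, with zero set
$$\{|x|\le0.1\}\cup\{1.9\le|x|\le2.1\}.$$
Put $\Psi:=\lambda\Psi_1$. Let $\mu$ be uniform on the two discs of radius $1/40$ centred at $\pm e_1$, and define $\nu$ in the same way with $\pm e_2$. Then $U(\mu)=U(\nu)=0$.

Pick a sign at random, and pick independent uniform endpoints in the two discs with that sign. Join them by a Brownian bridge conditioned to stay within $1/20$ of the curve $\pm(\cos\frac{\pi t}{2T},\sin\frac{\pi t}{2T})$. This law has finite entropy. Differences of such paths stay in the zero set of $\Psi$, so $\mathcal E=0$ for this law. Hence $\mathcal V(\mu,\nu)$ is bounded uniformly in $\lambda$.

Call a law *symmetric* if it is invariant under both coordinate reflections. Fix a continuous compactly supported $0\le\chi\le1$ that equals $1$ within $0.1$ of $\pm e_1$ and vanishes within $0.1$ of $0$ and of $\pm e_2$.

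Suppose $\rho$ is symmetric and $U(\rho)=0$. Comparing a point of the support with its reflections shows that it lies within $0.1$ of $0$, of $\pm e_1$, or of $\pm e_2$. Points of two different types are at a distance in $[0.8,1.7]$, so only one type occurs. Thus $\rho(\chi)\in\{0,1\}$. A sequence with $\rho(\chi)=\frac12$ and $U(\rho)\to0$ is tight, because $\Psi_1=1$ at infinity. It follows that there is $\delta>0$, depending only on $\Psi_1$ and $\chi$, such that
$$U(\rho)\ge\lambda\delta\qquad\text{for all symmetric }\rho\text{ with }\rho(\chi)=\tfrac12.$$

A symmetric $P\in\mathcal A(\mu,\nu)$ has $P_t(\chi)=\frac12$ at some time $t$. Suppose it has finite cost, with control $\alpha$, and put $b_s:=\nabla\Psi*P_s(X_s)$. Itô's formula gives
$$\lambda\delta\le U(P_t)\le\mathbb E\int_0^t(\alpha_s-b_s)\cdot b_s\,ds+\frac{\lambda T}2\|\Delta\Psi_1\|_\infty\le\frac14\mathbb E\int_0^T|\alpha_s|^2ds+\frac{\lambda T}2\|\Delta\Psi_1\|_\infty.$$
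Fix $T:=\delta/\|\Delta\Psi_1\|_\infty$. Every symmetric law then costs at least $\lambda\delta$, so for large $\lambda$ no MFSB is symmetric. The set of MFSBs is invariant under reflections, so it has at least two elements. Finally, $\mathbb P^{N,1}$ is symmetric because $\mathbb P^N$ is unique. By Lemma 3.1(ii), $(\mathbb P^N)$ cannot be chaotic. ∎

## 4 Schrödinger's experiment with interacting particles

### 4.1 Preparatory lemmas

Let $r\in\{2,3\}$, and let $\kappa$ be a positive array on $\{1,\dots,N\}^r$. We equip this set with the uniform law $\mathsf u=\bigotimes_l\mathsf u_l$. For independent uniform permutations $\sigma_1,\dots,\sigma_r$, set
$$Z(\kappa):=\mathbb E\prod_{j=1}^N\kappa(\sigma_1(j),\dots,\sigma_r(j)),$$
$$\gamma(\kappa):=\min\big\{\log\mathsf u(\kappa e^\varphi):\ \varphi=\varphi_1\oplus\dots\oplus\varphi_r,\ \mathsf u(\varphi)=0\big\}.$$
For $r=2$ these are a normalized permanent and, up to normalization, its logarithmic capacity in the sense of [12].

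At the minimizer, $\tilde\kappa:=\kappa e^{\varphi-\gamma(\kappa)}$ is the density of a law with uniform marginals. Moreover $Z(\kappa)=e^{N\gamma(\kappa)}Z(\tilde\kappa)$. If $1/\Lambda\le\kappa\le\Lambda$, the marginal equations give $\operatorname{osc}\varphi_l\le2\log\Lambda$. So $\tilde\kappa$ is bounded above and below in terms of $\Lambda$.

**Lemma 4.1.** *If $1/\Lambda\le\kappa\le\Lambda$, then $Z(\kappa)\le C_\Lambda e^{N\gamma(\kappa)}\le C_\Lambda\,\mathsf u(\kappa)^N$.*

*Proof.* The ratio $W:=Ze^{-N\gamma}$ does not change when the array is multiplied by a positive function of one index. Let $w_N$ be its supremum over arrays of size $N$ with entries in $[1/\Lambda,\Lambda]$. Since $w_1=1$, it suffices to prove that $w_N\le(1+C/N^2)w_{N-1}$.

Let $\pi:=\tilde\kappa\,\mathsf u$. For $i=(i_1,\dots,i_r)$, let $\tilde\kappa^i$ be the array obtained by deleting the index $i_l$ in each direction $l$. It is a rescaling of a subarray of $\kappa$, so $W(\tilde\kappa^i)\le w_{N-1}$. Conditioning on the first factor in $Z$ gives
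$$W(\kappa)=Z(\tilde\kappa)=\int Z(\tilde\kappa^i)\,\pi(di)\le w_{N-1}\int e^{(N-1)\gamma(\tilde\kappa^i)}\,\pi(di).\tag{4.1}$$

We bound $\gamma(\tilde\kappa^i)$ with a test function. For $l\ne l'$, let $1+b_{ll'}$ be the corresponding two-dimensional marginal density of $\pi$. Each $b_{ll'}$ is bounded and centred in each variable. Let $A$ be the self-adjoint operator on $\mathbb H:=\bigoplus_lL^2_0(\mathsf u_l)$ with zero diagonal blocks and off-diagonal kernels $b_{ll'}$. Put $\Sigma:=I+A$. Then
$$\langle z,\Sigma z\rangle=\pi\big((z_1\oplus\dots\oplus z_r)^2\big)\ge\|z\|^2/C.$$
Define $e_i\in\mathbb H$ by $\langle e_i,z\rangle=\sum_lz_l(i_l)$. We have
$$\int e_i\otimes e_i\,\pi(di)=\Sigma,\qquad(Ae_i)_l=\sum_{l'\ne l}b_{ll'}(\cdot,i_{l'}).$$
So $z:=\Sigma^{-1}Ae_i$ is bounded in $\mathbb H$. It is also bounded pointwise, because $z=Ae_i-Az$.

Let $\varepsilon:=1/(N-1)$. The uniform law after deletion is $\mathsf u'=\bigotimes_l\mathsf u'_l$, where $\mathsf u'_l=\mathsf u_l-\varepsilon(\delta_{i_l}-\mathsf u_l)$. Integrating $\tilde\kappa$ against $\mathsf u'$ in all variables but the $l$-th gives $1-\varepsilon(Ae_i)_l+O(\varepsilon^2)$. For the test function $\varphi:=\varepsilon\bigoplus_l(z_l-\mathsf u'_l(z_l))$ we therefore find, up to errors $O(\varepsilon^3)$,
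$$\mathsf u'(\tilde\kappa)=1+\tfrac12\varepsilon^2\langle e_i,Ae_i\rangle,\qquad\mathsf u'(\tilde\kappa\varphi)=-\varepsilon^2\langle z,Ae_i\rangle,\qquad\mathsf u'(\tilde\kappa\varphi^2)=\varepsilon^2\langle z,\Sigma z\rangle.$$
Since $A-A\Sigma^{-1}A=\Sigma^{-1}A$, it follows that
$$\gamma(\tilde\kappa^i)\le\tfrac12\varepsilon^2\langle e_i,\Sigma^{-1}Ae_i\rangle+C\varepsilon^3.$$
The bracket equals $\sum_lz_l(i_l)$, so it is bounded. Its mean under $\pi$ is $\operatorname{tr}(\Sigma^{-1}A\Sigma)=\operatorname{tr}A=0$. The last integral in (4.1) is therefore at most $1+C\varepsilon^2$. ∎

The next lemma is McCullagh's formula [18], with the uniformity that we need. The termwise computation is his. The tail estimate uses positivity, as in [13], together with Lemma 4.1.

**Lemma 4.2.** *Let $x,y$ be configurations in a fixed ball, with empirical measures $\mu_N,\nu_N$. Let $P\in\mathcal A(\mu_N,\nu_N)$ be Markov, with $1/\Lambda\le dP/dR^{\mu_N\nu_N}\le\Lambda$. Let $\kappa(i,j)=1+b(i,j)$ be the density of $(X_0,X_T)$ with respect to $\mu_N\otimes\nu_N$ at $(x_i,y_j)$, and let $S$ be the matrix $b/N$. Then, uniformly in $x$, $y$ and $P$,*
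$$Z(\kappa)=\det(I-SS^\top)^{-1/2}+o(1)\qquad\text{as }N\to\infty.$$

*Proof.* We have $Z(1+sb)=\sum_{m\le N}s^mt_m(b)$, where
$$t_m(b):=\frac{(N-m)!}{m!\,N!}\sum_{\substack{i_1,\dots,i_m\text{ distinct}\\ j_1,\dots,j_m\text{ distinct}}}\ \prod_{l=1}^mb(i_l,j_l).$$
Fix $m$, and remove the two distinctness conditions by inclusion–exclusion over pairs of partitions of $\{1,\dots,m\}$. A partition with a singleton contributes zero, because $b$ is centred in each variable. A pair of partitions with $p$ blocks in total contributes $O(N^{p-m})$. So only pairs of perfect matchings survive, each with sign $+1$. By Wick's formula,
$$t_m(b)=\frac1{m!}\mathbb E\big[(G\cdot SG')^m\big]+O_m(1/N),$$
where $G,G'$ are independent standard Gaussian vectors. The main terms are the Taylor coefficients of
$$\mathbb Ee^{sG\cdot SG'}=\det(I-s^2SS^\top)^{-1/2}.$$
They decay geometrically and uniformly, since $\|S\|_{op}\le1-1/\Lambda$ and $\|S\|_{HS}\le\Lambda$.

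It remains to prove the same decay for $t_m(b)$. Let $\kappa_1(i,\cdot)$ and $\kappa_2(j,\cdot)$ be the densities, with respect to $P_{T/2}$, of the laws of $X_{T/2}$ given $X_0=x_i$ and given $X_T=y_j$. Put
$$b^{aa'}(i,j):=\int\big(\kappa_a(i,z)-1\big)\big(\kappa_{a'}(j,z)-1\big)\,P_{T/2}(dz).$$
By the Markov property, $b=b^{12}$. The sum defining $t_m(b^{aa'})$ is a scalar product in $L^2(P_{T/2}^{\otimes m})$. Hence
$$t_m(b^{aa})\ge0,\qquad t_m(b)^2\le t_m(b^{11})\,t_m(b^{22}).$$
Comparison with Brownian bridges shows that $|\log\kappa_a(i,z)|\le C(1+|z|)$ and that $P_{T/2}$ has uniformly Gaussian tails. So $1+b^{aa}$ is bounded above and below. The same holds for $1+sb^{aa}$, for some fixed $s>1$. This array has mean one, and Lemma 4.1 gives $s^mt_m(b^{aa})\le Z(1+sb^{aa})\le C$. ∎

### 4.2 Proof of Theorem 1.2

Uniqueness of $Q_N$ and the convergence $Q_N\to Q$ follow from Lemmas 2.3 and 3.1(i). Let $q_N$ be the density (2.6) of $Q_N$, and put
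$$\xi^N:=\sqrt N(L-Q_N),\qquad\mathcal R^N:=N\mathcal R_{Q_N}(L).$$
Throughout, $N$ is large.

**Step 1: a reference law.** For bounded $f$, let $\kappa_f(i,j):=R^{x_iy_j}(q_Ne^{f-Q_N(f)})$. Define a probability on $\Omega^N$ by
$$\mathbb B:=\frac1{Z(\kappa_0)\,N!^2}\sum_{\sigma,\tau}\ \bigotimes_{l=1}^N\big(q_NR^{x_{\sigma(l)}y_{\tau(l)}}\big).$$
Under $\mathbb B$ we have $L\in\mathcal A(\mu_N,\nu_N)$. So (2.1) and (2.7) give the exact identity
$$\frac1{N!}\sum_\sigma p^N(x,y_\sigma)=e^{-N\mathcal C(\mu_N,\nu_N)-\frac T2\Delta\Psi(0)}\,Z(\kappa_0)\,\mathbb E^{\mathbb B}e^{-\mathcal R^N}.\tag{4.2}$$
They also show that, after a uniform relabelling of the particles, $\mathbb P^{x,y}$ is proportional to $e^{-\mathcal R^N}\mathbb B$.

By construction,
$$\mathbb E^{\mathbb B}e^{N(L-Q_N)(f)}=Z(\kappa_f)/Z(\kappa_0).\tag{4.3}$$
Lemma 4.2 gives $Z(\kappa_0)\ge1/2$. For $|f|\le1$ and $|t|\le2$, Lemma 4.1 and Hoeffding's lemma give $Z(\kappa_{tf})\le Ce^{Nt^2/2}$. Since $|(L-Q_N)(f)|\le2$, Chernoff's bound yields
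$$\mathbb B\big(|\xi^N(f)|>s\big)\le Ce^{-s^2/2}\qquad\text{for all }s>0\text{ and }|f|\le1.\tag{4.4}$$

**Step 2: the Gaussian limit under $\mathbb B$.** Let $f$ be as in (ii), and put $f_N:=f/\sqrt N$. The rescaled array $\tilde\kappa_{f_N}$ is the endpoint density of a Markov law
$$\tilde P=e^{\alpha(X_0)+\beta(X_T)+f_N}Q_N\in\mathcal A(\mu_N,\nu_N),$$
with $\alpha\oplus\beta$ uniformly bounded. For every $P\in\mathcal A(\mu_N,\nu_N)$,
$$(P-Q_N)(f_N)-\mathcal H(P|Q_N)=\gamma(\kappa_{f_N})-\mathcal H(P|\tilde P).\tag{4.5}$$
So $\gamma(\kappa_{f_N})$ is the maximum of the left side.

Let $\eta_N$ be the projection of $f$ on the tangent space at $Q_N$. It is uniformly bounded by Lemma 2.2(ii), and it can replace $f$ on the left of (4.5). The entropy inequality gives an upper bound for the maximum, and $P=(1+\eta_N/\sqrt N)Q_N$ gives a lower bound. Together they show that
$$N\gamma(\kappa_{f_N})=\tfrac12\|\eta_N\|^2+O(N^{-1/2}).$$
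Taking $P=\tilde P$ in (4.5) shows that $\mathcal H(\tilde P|Q_N)\to0$. Hence the bounded arrays $\tilde\kappa_{f_N}$ and $\kappa_0$ differ by $o(1)$ in $L^2(\mathsf u)$, and their matrices $S$ differ by $o(1)$ in Hilbert–Schmidt norm. By Lemma 4.2, $Z(\tilde\kappa_{f_N})/Z(\kappa_0)\to1$. Thus (4.3) gives
$$\mathbb E^{\mathbb B}e^{\xi^N(f)}=e^{\|\eta_N\|^2/2}(1+o(1)).$$

We now identify the limits. By Lemma 2.2(ii) and the Arzelà–Ascoli theorem, $q_N$ converges uniformly, along subsequences, to a version of $q$. Expand $\|\eta_N\|^2=\langle\eta_N,f\rangle$ by (2.9), and write $-\log\det(I-SS^\top)=\sum_j\frac1j\operatorname{tr}(SS^\top)^j$. Both series converge geometrically, uniformly in $N$. Each term is an integral of uniformly convergent continuous functions against products of $\mu_N$ and $\nu_N$. Therefore
$$\|\eta_N\|\to\|\Pi f\|,\qquad Z(\kappa_0)\to\det(I-\Pi_0\Pi_T\Pi_0)^{-1/2}.\tag{4.6}$$

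So, on the linear space of such $f$, the field $\xi^N$ converges in finite dimensional distributions to $\xi\circ\Pi$. This space contains the functions $\phi_l$. By (2.3), Fubini's theorem and (4.4), all joint moments of $\xi^N(f)$ and $\mathcal R^N$ converge. The limit has exponential moments, so under $\mathbb B$
$$\big(\xi^N(f),\mathcal R^N\big)\Longrightarrow\big(\xi(\Pi f),\tfrac12\langle\xi,\Pi\mathcal K\Pi\xi\rangle\big).\tag{4.7}$$

**Step 3: uniform integrability.** We claim that
$$e^{-\mathcal R^N}\text{ is bounded in }L^p(\mathbb B)\text{ for some }p>1.\tag{4.8}$$
The law $\mathbb B$ is far from a product measure. We show that a slight blurring of the endpoints makes it dominated by one.

Fix a small $\delta>0$, and let $\mathsf M$ be the following Markov kernel on paths. It keeps $X^\circ$ and acts independently on the two endpoints. With probability $1-\delta$, an endpoint is resampled uniformly in its $\delta$-neighbourhood. Otherwise it is resampled uniformly in a fixed ball that contains all these neighbourhoods. For small $\delta$ and large $N$, the law $Q':=Q_N\mathsf M$ belongs to $\mathcal U$.

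The measures $(q_NR^{x_iy_j})\mathsf M$ are mutually comparable up to a constant $C_\delta$, and their average over $(i,j)$ is $Q'$. Let $\varrho(i,j,\cdot)$ be their densities with respect to $Q'$. At $(\omega_1,\dots,\omega_N)$, the density of $\mathbb B\mathsf M^{\otimes N}$ with respect to $Q'^{\otimes N}$ equals $Z(\kappa)/Z(\kappa_0)$, where $\kappa(i,j,l):=\varrho(i,j,\omega_l)$. This array has mean one. Lemma 4.1 with $r=3$ gives
$$\mathbb B\mathsf M^{\otimes N}\le C_\delta\,Q'^{\otimes N}.\tag{4.9}$$

Let $\mathbb P$ be any law with $h:=\mathcal H(\mathbb P|\mathbb B)<\infty$. Sample from $\mathbb P$, blur the paths independently, and let $L'$ be the new empirical measure. By (4.9) and data processing, the blurred law has entropy at most $h+C_\delta$ with respect to $Q'^{\otimes N}$.

Conditional independence gives $N\mathbb E\,(L'-L\mathsf M)(f)^2\le\|f\|^2_\infty$. The laws $L\mathsf M$ and $Q'$ have the same marginals at times $0$ and $T$, so $N\mathbb Eg(L'-Q')\le C$. Lemma 2.4 now gives
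$$-N\mathbb E\mathcal R_{Q'}(L')\le(1-\tfrac1{2n})h+C_\delta.$$

It remains to undo the blurring. By (4.4) and the entropy inequality,
$$\mathbb E^{\mathbb P}\xi^N(f)^2\le C\|f\|_\infty^2(1+h),$$
with $C$ independent of $\delta$. Together with (2.4), this gives
$$N\mathbb E\big|\mathcal R_{Q'}(L')-\mathcal R_{Q'}(L\mathsf M)\big|\le C\sqrt{1+h}.$$
Also, $\mathcal R_{Q'}(L\mathsf M)$ is obtained from $\mathcal R_{Q_N}(L)$ by replacing each $\phi_l$ in (2.3) with $\mathsf M\phi_l$. Hence
$$N\mathbb E\big|\mathcal R_{Q'}(L\mathsf M)-\mathcal R_{Q_N}(L)\big|\le C(1+h)\int\|\mathsf M\phi_1-\phi_1\|_\infty\,d|\varsigma|.$$
The integrand is at most $\min(2,\delta|\theta_1|+4\delta)$, so the integral tends to $0$ with $\delta$. Fixing $\delta$ small, we obtain
$$-\mathbb E^{\mathbb P}\mathcal R^N\le(1-\tfrac1{4n})\mathcal H(\mathbb P|\mathbb B)+C\qquad\text{for all }\mathbb P.$$
By duality this is (4.8), with $1/p=1-\frac1{4n}$.

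**Step 4: conclusion.** By (4.7), (4.8) and a Gaussian integration,
$$\mathbb E^{\mathbb B}\big[e^{\mathrm it\xi^N(f)-\mathcal R^N}\big]\to\det(I+\Pi\mathcal K\Pi)^{-1/2}\exp\Big(-\frac{t^2}2\langle\Pi f,(I+\Pi\mathcal K\Pi)^{-1}\Pi f\rangle\Big).$$
This proves (ii). The case $t=0$, together with (4.2) and (4.6), proves (iii). Part (i) follows from (4.4), (4.8) and Hölder's inequality. ∎

## 5 Finite particle approximation of the mean field Schrödinger problem

### 5.1 Preparatory lemmas

In this subsection $(\mu,\nu)$ is stable and compactly supported, with MFSB $Q$. We now write
$$\xi^N:=\sqrt N(L-Q),\qquad\mathcal R^N:=N\mathcal R_Q(L),\qquad\mathbb E:=\mathbb E^{\mathbb P^N}.$$
By (2.8) and the argument of Lemma 2.2,
$$F:=\frac{d\mathbb P^N}{dQ^{\otimes N}}=\exp\big(a(\mathbf X_0)+b(\mathbf X_T)-\mathcal R^N\big)\tag{5.1}$$
for symmetric functions $a,b$ that are bounded for each $N$. Since $\mathbb E[a+b]=v_N$, we normalize them by $\mathbb Ea=\mathbb Eb=v_N/2$. The main task is to control these two potentials uniformly in $N$.

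By Hoeffding's and Jensen's inequalities, there is $s>0$ such that
$$\mathbb E^{Q^{\otimes N}}e^{sN[L-Q]^2}\le C,\qquad\mathbb Ee^{sNg(L-Q)}\le C.\tag{5.2}$$
The second bound holds because $g(L-Q)$ is a function of $\mathbf X_0$ plus a function of $\mathbf X_T$, and each of these vectors has a product law. The first bound does not use stability.

**Lemma 5.1.** *There is $\delta\in(0,1)$ such that*
$$|v_N|+\mathcal H(\mathbb P^N|Q^{\otimes N})+N\mathbb E[L-Q]^2+\mathbb EF^\delta\le C.$$

*Proof.* Testing with $Q^{\otimes N}$ gives $v_N\le C$. By (2.8), Lemma 2.4 and (5.2),
$$v_N\ge\tfrac1{2n}\mathcal H(\mathbb P^N|Q^{\otimes N})-C.$$
This bounds the first two terms. The third is then bounded by (5.2) and the entropy inequality.

By Lemma 2.2(ii), Lemma A.2 applies to the law of $(X_0,X_T)$ under $Q$. With $r$ as in that lemma and $s>0$ small,
$$\big(\mathbb Ee^{sa}\,\mathbb Ee^{sb}\big)^r\le\mathbb E^{Q^{\otimes N}}e^{rs(a+b)}=\mathbb E^{Q^{\otimes N}}\big[F^{rs}e^{rs\mathcal R^N}\big]\le C.$$
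The last step uses Hölder's inequality, (2.4) and (5.2). Each factor on the left is bounded below by Jensen's inequality, so each is bounded above.

Let $1/p=1-\frac1{2n}$ and $G:=2nNg(L-Q)$. The dual form of Lemma 2.4 says that
$$Y:=-p(\mathcal R^N+G)-\log F\qquad\text{satisfies}\qquad\mathbb Ee^Y\le C.$$
By (5.1), $(p-1)\log F=Y+p(a+b+G)$. Each term on the right has a bounded exponential moment of small order, and Hölder's inequality concludes. ∎

**Lemma 5.2.** *The conditional density $\rho$ of $X^1$ given $X^2,\dots,X^N$, with respect to $Q$, satisfies $1/C\le\rho\le C$. Moreover $\mathbb E[a^2+b^2]\le C$, and $\eta:=d\mathbb P^{N,1}/dQ-1$ satisfies $\|\eta\|\le C/N$.*

*Proof.* We compare $\mathbb P^N$ with $\bar{\mathbb P}:=Q\otimes\mathbb P^{N,N-1}$, which also belongs to $\mathcal A_N$. Note that $\rho=d\mathbb P^N/d\bar{\mathbb P}$. We write $\bar{\mathbb E}$ for the expectation under $\bar{\mathbb P}$. We write $\mathbb E'$ for integration in $X^2,\dots,X^N$ against $\mathbb P^{N,N-1}$, with $X^1$ fixed.

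Subtract from $a$, $b$ and $\mathcal R^N$ their $Q$-averages in $X^1$, and call the results $\alpha$, $\beta$ and $u$. Then
$$\log\rho=\alpha+\beta-u+\lambda,\qquad\lambda:=\int\log\rho\;Q(dX^1).\tag{5.3}$$

**Step 1: the interaction term.** Let $e:=\delta_{X^1}-Q$ and $m':=\frac1N\sum_{i\ge2}(\delta_{X^i}-Q)$. Expanding (2.3) gives, uniformly,
$$u=\ell(m',e)+O(1/N),\qquad\ell(m,e):=\int(6Q+3m)(\phi_1)\,m(\phi_2)\,e(\phi_3)\,d\varsigma.$$
In particular $u$ is bounded. We have $\mathbb E'm'=\frac{N-1}N\eta Q$ and, by Lemma 5.1, $\mathbb E'[m']^2\le C/N$. By exchangeability, $\mathbb E\ell(L-Q,e)=\mathbb E\ell(L-Q,L-Q)$. Therefore, uniformly in $X^1$,
$$\mathbb E'u^2\le C/N,\qquad\mathbb E'u=\mathcal K\eta+O(1/N),\qquad|\mathbb Eu|\le C/N.\tag{5.4}$$

The initial constraint reads $e^{-a}=\mathbb E^{Q^{\otimes N}}[e^{b-\mathcal R^N}|\mathbf X_0]$. Under $Q$, the law of $X_T$ given $X_0$ is comparable to $\nu$. Since $u$ is bounded, changing $X^1_0$ changes $a$ by at most $C$. So $\alpha$ is bounded, and likewise $\beta$. Then $\log\rho$ has bounded oscillation in $X^1$, and $1/C\le\rho\le C$.

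**Step 2: the potentials on average.** The functions $\alpha$, $\beta$ and $\lambda$ have the same means under $\mathbb P^N$ and $\bar{\mathbb P}$. Hence
$$\bar{\mathbb E}(\log\rho)^2\le C\bar{\mathbb E}[(\rho-1)\log\rho]=-C\,\mathbb Eu\le C/N.$$
By Jensen's inequality, $\bar{\mathbb E}\lambda^2\le C/N$. So (5.3) and (5.4) give $\bar{\mathbb E}(\alpha+\beta)^2\le C/N$. The endpoint law of $Q$ dominates $\mu\otimes\nu/C$, and $\alpha,\beta$ are centred in $X^1$. Therefore
$$\bar{\mathbb E}\alpha^2+\bar{\mathbb E}\beta^2\le C/N.$$
The Efron–Stein inequality gives $\operatorname{Var}a\le N\bar{\mathbb E}\alpha^2\le C$, and the same holds for $b$.

**Step 3: the potentials pointwise.** Since $\bar{\mathbb E}[\rho|\mathbf X_0]=1$, we have $\bar{\mathbb E}[(\rho-1)\alpha|X^1_0]=0$. With $\zeta:=\beta-u+\lambda$, this reads
$$\bar{\mathbb E}[(\rho-1)\log\rho\,|X^1_0]=\bar{\mathbb E}[(\rho-1)\zeta\,|X^1_0].$$
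By the Cauchy–Schwarz inequality,
$$\bar{\mathbb E}[(\log\rho)^2|X^1_0]\le C\bar{\mathbb E}[\zeta^2|X^1_0]\le C/N.$$
For the term $\beta$ in $\zeta$, we used that the law of $X_T$ given $X_0$ is at most $C\nu$. Since $\alpha=\log\rho-\zeta$, it follows that $\mathbb E'\alpha^2\le C/N$ for almost every $X^1$. The same holds for $\beta$, and hence for $\log\rho$.

Now $\rho-1=\log\rho+O((\log\rho)^2)$. Applying $\mathbb E'$ and using (5.4), we obtain
$$\eta+\mathcal K\eta=\mathbb E'\alpha+\mathbb E'\beta+\mathbb E'\lambda+O(1/N)\qquad\text{in }L^\infty(Q).$$
The first three terms on the right are orthogonal to $\mathcal T$. Also $\eta\in\mathcal T$, because $\mathbb P^{N,1}\in\mathcal A(\mu,\nu)$. So $\mathfrak q(\eta)\le C\|\eta\|/N$, and coercivity concludes. ∎

### 5.2 Proof of Theorem 1.3

**Step 1: stability implies (1.5).** Let $F_j$ be the density of $\mathbb P^{N,j}$ with respect to $Q^{\otimes j}$. Let $\rho_j:=F_{j+1}/F_j$ be the conditional density of $X^{j+1}$ given the previous paths, and put $h_j:=\mathcal H(\rho_jQ|Q)$. Lemma 5.2 gives $\rho_j\le C$. Hence
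$$z_j:=Q(\rho_j^3)=1+Q\big((\rho_j-1)^2(\rho_j+2)\big)\le e^{Ch_j}.$$
The process $F_m^2/\prod_{j<m}z_j$ is a $\mathbb P^N$-martingale of mean one. By the Cauchy–Schwarz and Jensen inequalities,
$$(\mathbb EF_m)^2\le\mathbb E\prod_{j<m}z_j\le\max_{j<m}\mathbb Ee^{Cmh_j}.$$
Superadditivity for the conditional law of the remaining paths gives
$$(N-j)h_j\le\mathbb E[\log(F/F_j)\,|\,X^1,\dots,X^j].$$
Since $\mathbb EF_j^{-\delta}\le1$, Lemma 5.1 yields
$$\mathbb Ee^{\delta(N-j)h_j/2}\le\mathbb E(F/F_j)^{\delta/2}\le C.$$
So there is $\varepsilon>0$ such that $\|F_m\|^2_{L^2(Q^{\otimes m})}=\mathbb EF_m\le C$ for $m=\lfloor\varepsilon N\rfloor$.

We now use the Hoeffding decomposition, as in [6]. Write $F_k=\sum_{I\subset\{1,\dots,k\}}f_{|I|}(X^I)$, where the kernels $f_j$ are centred in each variable and do not depend on $k$. Here $f_0=1$ and $f_1=\eta$. For $k\le m$ we have $\binom kj\le(k/m)^j\binom mj$, so
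$$\mathcal H(\mathbb P^{N,k}|Q^{\otimes k})\le\|F_k-1\|^2=\sum_{j\ge1}\binom kj\|f_j\|^2\le k\|\eta\|^2+\frac{k^2}{m^2}\|F_m\|^2\le C\frac{k^2}{N^2}.$$
For $k>m$, (1.5) follows from the entropy bound in Lemma 5.1.

**Step 2: (1.5) implies stability.** By Lemma 3.1(ii), $Q$ is a MFSB. By (2.8), the first bound in (5.2) and the entropy inequality, $v_N\ge-C$.

Suppose the pair is not stable. We construct laws $P_N\in\mathcal A(\mu,\nu)$ and events $E_N$ such that
$$J(P_N)\le J(Q)+C/N,\qquad P_N^{\otimes N}(E_N)\to1,\qquad Q^{\otimes N}(E_N)\to0.$$
If there is a second MFSB, take it as $P_N$ and use the law of large numbers. Otherwise Lemma 2.2(iii) provides a bounded $\eta\in\mathcal T\setminus\{0\}$ with $\mathfrak q(\eta)=0$. In that case take
$$P_N:=(1+N^{-1/3}\eta)Q,\qquad E_N:=\{L(\eta)>\tfrac12N^{-1/3}\|\eta\|^2\},$$
and use (2.10) and Chebyshev's inequality.

Since $\mathcal H(\mathbb P^N|Q^{\otimes N})\le C$, we also have $\mathbb P^N(E_N)\to0$. Let $\mathbb M:=(1-\varepsilon)\mathbb P^N+\varepsilon P_N^{\otimes N}\in\mathcal A_N$. Testing on $E_N$ gives $\liminf\mathcal H(P_N^{\otimes N}|\mathbb M)\ge\log(1/\varepsilon)$. The formula for the entropy of a mixture gives
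$$0\le J_N(\mathbb M)-J_N(\mathbb P^N)\le\varepsilon\big(J_N(P_N^{\otimes N})-J_N(\mathbb P^N)\big)-\varepsilon\mathcal H(P_N^{\otimes N}|\mathbb M).$$
The bracket is at most $C$, by (3.1) and $v_N\ge-C$. Hence $\log(1/\varepsilon)\le C$ for all $\varepsilon\in(0,1)$, which is impossible.

From now on the pair is stable.

**Step 3: $\limsup v_N\le v$.** Let $\Phi\ge0$ be a bounded continuous function of finitely many coordinates of the field, and put $\Phi_N:=\Phi(\xi^N)$. Integrate the inequality $\Phi_N\log\Phi_N\ge\Phi_N\log F+\Phi_N-F$ against $Q^{\otimes N}$. By (5.1) and the $L^2$ bounds on $a$ and $b$,
$$v_N\le\mathbb E^{Q^{\otimes N}}\big[\Phi_N\log\Phi_N+\Phi_N\mathcal R^N\big]+C\sum_{t\in\{0,T\}}\big\|\mathbb E^{Q^{\otimes N}}[\Phi_N|\mathbf X_t]-1\big\|.$$
Under $Q^{\otimes N}$, the pair $(\xi^N,\mathcal R^N)$ converges to $(\xi,\frac12\langle\xi,\mathcal K\xi\rangle)$. This follows from the central limit theorem, by the argument used for (4.7).

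To treat the conditional expectations, take two samples that are conditionally independent given $\mathbf X_t$. They form $N$ i.i.d. pairs of paths. Their fluctuation fields converge jointly to two white noises that are conditionally independent copies given $\mathcal G_t$. So the second moment of $\mathbb E^{Q^{\otimes N}}[\Phi_N|\mathbf X_t]$ converges to that of $\mathbb E^{\mathbb W}[\Phi|\mathcal G_t]$. We obtain
$$\limsup v_N\le\mathbb E^{\mathbb W}\big[\Phi\log\Phi+\tfrac12\Phi\langle\xi,\mathcal K\xi\rangle\big]+C\sum_{t\in\{0,T\}}\big\|\mathbb E^{\mathbb W}[\Phi|\mathcal G_t]-1\big\|.$$
By bounded approximation this extends to all bounded measurable $\Phi\ge0$. Apply it to $\Phi=\min(d\mathbb G/d\mathbb W,M)$, with $\mathbb G$ admissible in (1.4), and let $M\to\infty$. This gives $\limsup v_N\le v$.

**Step 4: proof of (i) and (ii).** Every subsequence has a further subsequence along which, under $Q^{\otimes N}$,
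$$(\xi^N,\mathcal R^N,F)\Longrightarrow\big(\xi,\tfrac12\langle\xi,\mathcal K\xi\rangle,F_\infty\big).$$
By Lemma 5.1, $F$ is bounded in $L^{1+\delta}(Q^{\otimes N})$. By (5.2), $\mathcal R^N$ is bounded in every $L^p(Q^{\otimes N})$ with $p<\infty$.

Hence the law of $\xi^N$ under $\mathbb P^N$ converges to the law $\mathbb G$ whose density with respect to $\mathbb W$ is the conditional expectation of $F_\infty$ given $\xi$. This law satisfies the constraints in (1.4), because $\mathbf X_0$ and $\mathbf X_T$ have product laws under $\mathbb P^N$. Passing to the limit in $v_N=\mathbb E^{Q^{\otimes N}}[F\log F+F\mathcal R^N]$ and using Jensen's inequality,
$$\lim v_N\ge\mathcal H(\mathbb G|\mathbb W)+\tfrac12\mathbb E^{\mathbb G}\langle\xi,\mathcal K\xi\rangle.$$
By Step 3, $\mathbb G$ is a minimizer. It is unique by strict convexity. So the whole sequence converges and $v_N\to v$. Together with (2.2), this proves (ii).

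Let $\mathbb G'$ be the centred Gaussian law with the same second moments as $\mathbb G$. On every finite set of coordinates, and hence in the limit, it has no larger entropy with respect to $\mathbb W$. It satisfies the same constraints and has the same quadratic cost. By uniqueness $\mathbb G'=\mathbb G$, which proves (i).

**Step 5: proof of (iii).** Choose a unit vector $\eta\in\mathcal T$ with $\langle\eta,\mathcal K\eta\rangle\ne0$. The centred Gaussian law with covariance $I+t\,\eta\otimes\eta$ is admissible in (1.4). Its cost differs from that of $\mathbb W$ by $\frac t2\langle\eta,\mathcal K\eta\rangle+O(t^2)$. So $\mathbb G\ne\mathbb W$, and there is a bounded centred $f$ with
$$\tau:=\mathbb E^{\mathbb G}\xi(f)^2-Q(f^2)\ne0.$$
Second moments converge by Lemma 5.1. Hence $N\mathbb E[f(X^1)f(X^2)]\to\tau$.

Let $S_k:=\frac1k\sum_{i\ne j\le k}f(X^i)f(X^j)$. Under $Q^{\otimes k}$ it is centred and has exponential tails, uniformly in $k$. For $|t|\le1/C$, the entropy inequality gives
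$$\mathcal H(\mathbb P^{N,k}|Q^{\otimes k})\ge t\,\mathbb ES_k-Ct^2=t\,\frac{k-1}N(\tau+o(1))-Ct^2,$$
where the $o(1)$ does not depend on $k$. Taking $t$ to be a small multiple of $\tau k/N$ completes the proof. ∎

**Remark 5.3.** The first paragraph of the proof of Lemma 5.1 does not use compact supports. So $\sup_N\mathcal H(\mathbb P^N|Q^{\otimes N})<\infty$ for every stable pair in $\mathcal P_2(\mathbb R^d)^2$. If $\nu$ also has finite entropy, then $|\mathcal V^N-\mathcal V|\le C/N$.

## A Appendix

The first lemma is a unique continuation statement in the tradition of Agmon and Nirenberg [1].

**Lemma A.1.** *Let $0<T<T'$, and let $u,w\in C((0,T');L^2(\mathbb R^d))$ vanish on $[T,T')$. Suppose that, with derivatives in the sense of distributions and $C(t)$ locally bounded,*
$$\|\partial_tu-\tfrac12\Delta u\|+\|\partial_tw+\tfrac12\Delta w\|\le C(t)\big(\|u\|+\|w\|\big).$$
*Then $u=w=0$.*

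*Proof.* Let $z$ be a compactly supported scalar $H^1$ function of time. Let $\theta\in\mathbb R$ and $\lambda>0$, and put $y:=e^{\lambda t^2/2}z$. Then
$$\int e^{\lambda t^2}|z'-\theta z|^2=\int|y'-(\theta+\lambda t)y|^2\ge-2\operatorname{Re}\int(\theta+\lambda t)y'\bar y=\lambda\int e^{\lambda t^2}|z|^2.$$
Fix $s\in(0,T)$ and a smooth cutoff $\chi$ that vanishes near $0$ and equals $1$ on $[s,T')$. Apply the inequality to each spatial Fourier mode of $\chi u$ and $\chi w$, and integrate over the frequencies. We get
$$(\lambda-C_s)\int e^{\lambda t^2}\chi^2\big(\|u\|^2+\|w\|^2\big)\,dt\le C_se^{\lambda s^2}.$$
Letting $\lambda\to\infty$ shows that $u=w=0$ on $[s,T]$. ∎

The second lemma is a form of reverse hypercontractivity; see Mossel, Oleszkiewicz and Sen [19]. We include a direct proof.

**Lemma A.2.** *Let $\pi$ be a coupling of $\mu$ and $\nu$ with $\pi\ge\varepsilon\,\mu\otimes\nu$, where $\varepsilon\in(0,1)$. There is $r=r(\varepsilon)$ such that, for all $N$ and all bounded $f_1,f_2\ge0$,*
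$$\mu^{\otimes N}(f_1)\,\nu^{\otimes N}(f_2)\le\|f_1\otimes f_2\|_{L^r(\pi^{\otimes N})}.$$

*Proof.* Integrating one coordinate at a time reduces the claim to $N=1$. By homogeneity, write $f_1=1+s$ and $f_2=1+t$ with $s,t$ centred. For $r\ge2$ and $z\ge-1$,
$$(1+z)^r\ge1+rz+(r-1)\big(\tfrac r2z_+^2+z_-^2\big).$$
For $z\ge0$ this is Taylor's formula. For $z<0$ it follows from Bernoulli's inequality for $(1+z)^{r-1}$.

Put $B:=\|s_+\|\|t_-\|+\|s_-\|\|t_+\|$. The arithmetic–geometric mean inequality gives
$$\mu(f_1^r)\,\nu(f_2^r)\ge1+(r-1)\sqrt{2r}\,B.$$
Write $\pi=\varepsilon\,\mu\otimes\nu+(1-\varepsilon)\pi'$, where $\pi'$ is a coupling of $\mu$ and $\nu$. By Bernoulli's inequality,
$$\pi'\big((f_1\otimes f_2)^r\big)\ge1+r\pi'(s\otimes t)\ge1-rB.$$
Hence $\pi((f_1\otimes f_2)^r)\ge1$ as soon as $\varepsilon(r-1)\sqrt{2r}\ge r$. ∎
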